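# Density of states of the tight-binding model on disordered Cayley trees: any disorder creates a continuous part

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a large Cayley tree is a sum of Dirac deltas, a fact that has been attributed to its exponentially large boundary. We show that the boundary is not enough. We allow independent, identically distributed disorder in the branching numbers, site energies and hoppings, with no smoothness assumption, and prove that the limiting density of states is purely atomic only for the clean tree. If impurities have concentration $\epsilon$, the continuous part has weight of exact order $\epsilon\log^2(e/\epsilon)$, uniformly in their nature and strength. For continuously distributed site impurities we compute every atom and obtain the asymptotic weight $(3/\pi^2)\,\epsilon\log_b^2(1/\epsilon)$, where $b$ is the branching number.

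## I. Introduction

Ostilli, Bezerra and Viswanathan [1] obtained the tight-binding spectrum of a Cayley tree by a recursion running from the leaves to the centre. They concluded that the limiting density of states (DOS) consists of Dirac deltas, and traced this to the size of the boundary. They described the degeneracies by an ansatz and suggested that the recursion should extend to irregular trees. For clean trees, the exact degeneracies and the atomic limit are available elsewhere [2–6], and Ref. [5] also considers periodic branching.

Much less is known with disorder. Aizenman and Warzel [4] treat finite Cayley trees with a random potential of bounded density, which smooths the DOS. This mechanism is absent for a binary alloy, for vacancies and for random branching. For such discrete disorder, Bordenave, Sen and Virág [7] proved that unimodular trees with at least two ends have a continuous part in their DOS. Salez [8] described the atoms of unimodular trees, and absolutely continuous spectrum has been established on infinite Galton–Watson trees [9,10]. Knowles and Polzer [11] study the DOS of graphs decorated with dilute random attachments.

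These results do not give a continuous part for a finite Cayley tree with discrete disorder. Seen from a typical node, such a tree converges to a tree with a single end [4], so the criterion of Ref. [7] does not apply. For several other one-ended random trees, Bhamidi, Evans and Sen [12] found dense sets of atoms and raised the question of a continuous part.

Here we determine the order of magnitude of the continuous part for every independent, identically distributed disorder with bounded branching and exponential growth. The model of Ref. [1] turns out to be the only member of this class with a purely atomic DOS.

## II. Disordered Cayley trees and labeling

Each node $v$ carries a label $\omega_v=(K_v,V_v,t_v)$. Here $K_v\in\{0,\dots,\Delta\}$ is its number of children, $V_v\in\mathbb R$ is its site energy, and $t_v>0$ is the hopping to its parent. Labels of different nodes are independent and identically distributed. The three entries of one label may be correlated. We assume
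$$m=\mathbb E K\ge m_0>1 .$$

Starting from a centre $0$, the labels generate a Galton–Watson tree $\mathcal T$. Its shells $0,\dots,L$ form the finite tree $T_L$, whose mean size is $\bar N_L=(m^{L+1}-1)/(m-1)$. A node in shell $k$ has *height* $L-k$.

We measure disorder by
$$\epsilon=1-\max_\omega \mathbb P(\omega_v=\omega).\tag{1}$$
When $\epsilon<1$, we fix a maximizing label and call it *typical*. Nodes with any other label are *impurities*. The class includes binary alloys, random hoppings, random coordination numbers, and the central cluster of a supercritically percolated Cayley tree.

For $\epsilon=0$, every inner node has the same number $b=z-1$ of children. Giving the centre $z$ children, as in Ref. [1], does not affect the limiting DOS, because deleting one node changes the eigenvalue counting function by at most one.

## III. The tight-binding model

Writing $\bar v$ for the parent of $v$, the Hamiltonian on $T_L$ is
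$$H=\sum_v V_v|v\rangle\langle v|+\sum_{v\ne0}t_v\big(|v\rangle\langle\bar v|+|\bar v\rangle\langle v|\big).\tag{2}$$
Let $F_L(\lambda)$ be the mean number of eigenvalues not exceeding $\lambda$. The DOS is the probability measure $\rho$ defined by
$$\rho((-\infty,\lambda])=\lim_{L\to\infty}F_L(\lambda)/\bar N_L .\tag{3}$$
We write $\rho_c$ for its continuous (non-atomic) part and $w=\rho_c(\mathbb R)$ for the *continuous weight*.

## IV. Main result: recursive equations and density of states for general disorder

Starting from the leaves of $T_L$, define rational functions by the usual cavity recursion [13],
$$g_v(\lambda)=\lambda-V_v-\sum_{u\text{ child of }v}X_u(\lambda),\qquad X_v=\frac{t_v^2}{g_v}.\tag{4}$$
Let $Z_v$ be the set of poles of $X_v$, and let $n_v(\lambda)$ be the number of children $u$ of $v$ with $\lambda\in Z_u$. The degeneracy of $\lambda$ is
$$D(\lambda)=\mathbf 1[\lambda\in Z_0]+\sum_v\big(n_v(\lambda)-1\big)_+ .\tag{5}$$
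Equation (5) is a form of the known elimination procedure for trees [14]; see also Ref. [8].

Denote by $X^{(h)}$ and $Z^{(h)}$ the function and the pole set at the centre of $T_h$. Put
$$d_h=\mathbb E|Z^{(h)}|,\qquad q_h(\lambda)=\mathbb P(\lambda\in Z^{(h)}),\qquad \ell(q)=\mathbb E\big[Kq-1+(1-q)^K\big].\tag{6}$$
Note that $\sum_\lambda q_h(\lambda)\le d_h$ and $0\le\ell(q)\le\Delta^2q^2$.

**Theorem.**

i) *The limit (3) exists uniformly in $\lambda$. When $\mathcal T$ is infinite, it is also the almost sure limit for a single sample. Moreover,*
$$\rho=\rho_c+(m-1)\sum_{h\ge0}m^{-h-2}\sum_\lambda\ell(q_h(\lambda))\,\delta_\lambda ,\tag{7}$$
$$w=\lim_{L\to\infty}\frac{d_L}{\bar N_L}=\lim_{L\to\infty}\frac{\mathbb E\,\#\{\text{distinct eigenvalues of }H\}}{\bar N_L}.\tag{8}$$

ii) *There are constants $c,C>0$, depending only on $\Delta$ and $m_0$, such that*
$$\boxed{\;c\,\epsilon\log^2(e/\epsilon)\le w\le C\,\epsilon\log^2(e/\epsilon).\;}\tag{9}$$
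*Both bounds are read as $0$ when $\epsilon=0$. In particular, the DOS is purely atomic if and only if the tree is clean.*

iii) *Let $K\equiv b\ge2$ and $t\equiv1$. Let $V=0$ with probability $1-\epsilon$, and otherwise let $V$ have any non-atomic law. Then, as $\epsilon\to0$,*
$$w=\frac{3}{\pi^2}\,\epsilon R^2+O(\epsilon R\log R),\qquad R=\lfloor\log_b(1/\epsilon)\rfloor .\tag{10}$$

Part ii) is the main new result.

We will need the polynomials of Ref. [1]: $P_0=1$, $P_1=\lambda$ and $P_{k+1}=\lambda P_k-bP_{k-1}$. On the clean tree with label $(b,0,1)$, the function $X^{(h)}$ equals $x_h=P_h/P_{h+1}$. We have
$$P_k(2\sqrt b\cos\vartheta)=b^{k/2}\,\frac{\sin(k+1)\vartheta}{\sin\vartheta}.$$
For coprime $0<j<r$, we say that the energy $2\sqrt b\cos(\pi j/r)$ has *order* $r$. It is a root of $P_k$ exactly when $r$ divides $k+1$. There are $\phi(r)$ energies of order $r$, where $\phi$ is Euler's function, and [15]
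$$\sum_{r\le n}\phi(r)=\frac{3n^2}{\pi^2}+O(n\log n).\tag{11}$$

## V. Proof of Eqs. (5)–(8)

Suppose that $X_u$ is a sum of simple real poles with positive residues for each child $u$ of $v$. These poles cannot cancel, so $g_v$ has simple poles exactly on $\bigcup_uZ_u$. On each complementary interval, $g_v$ increases from $-\infty$ to $+\infty$ and has one simple zero. By counting degrees, it has no other zeros. By induction, every $X_v$ is a sum of simple real poles with positive residues, and
$$|Z_v|=1+\Big|\bigcup_{u\text{ child of }v}Z_u\Big|.\tag{12}$$
It follows that, at a fixed real $\lambda$, Eq. (4) holds in $\mathbb R\cup\{\infty\}$. The rules are $1/0=\infty$, $1/\infty=0$, and that a sum with an infinite term is infinite.

Gaussian elimination from the leaves gives $\det(\lambda-H)=\prod_vg_v$. Counting zeros and poles,
$$D(\lambda)=\sum_v\big(\mathbf 1[\lambda\in Z_v]-\mathbf 1[n_v(\lambda)\ge1]\big).$$
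Since $\sum_v\mathbf 1[\lambda\in Z_v]=\mathbf 1[\lambda\in Z_0]+\sum_vn_v(\lambda)$, this is Eq. (5).

The children of a node of height $h+1$ carry independent copies of $Z^{(h)}$. Conditioning on one copy shows that two copies almost surely share no point outside the countable set $\{q_h>0\}$. At fixed $\lambda$, the variable $n_v(\lambda)$ is binomial given $K_v$, so $\mathbb E(n_v-1)_+=\ell(q_h(\lambda))$. Averaging Eqs. (12) and (5) gives
$$d_{h+1}=1+m\,d_h-\sum_\lambda\ell(q_h(\lambda)),\tag{13}$$
$$dF_L=\zeta_L+\sum_{h<L}m^{L-h-1}\sum_\lambda\ell(q_h(\lambda))\,\delta_\lambda .\tag{14}$$
Here $\zeta_L$ is the mean counting measure of $Z^{(L)}$.

Deleting the centre gives $|F_{L+1}-mF_L|\le1$ by interlacing, so the limit (3) exists uniformly. After division by $\bar N_L$, the atomic sum in Eq. (14) converges in total variation. Hence the distribution function of $\zeta_L/\bar N_L$ converges uniformly. Its jumps are at most $1/\bar N_L$, so its limit is continuous. This proves Eq. (7) and the first equality in Eq. (8).

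The mean number of distinct eigenvalues is at least $d_L$, by Eq. (5). For any finite set $A$, it is also at most $\bar N_L-\sum_{\lambda\in A}\mathbb E D(\lambda)+|A|$. Letting $L\to\infty$, and then letting $A$ exhaust the atoms of $\rho$, proves the second equality.

For almost sure convergence, fix $h$. When $\mathcal T$ is infinite, its shell sizes are asymptotic to $Wm^k$ with $W>0$ [16]. Thus the number $M_L$ of nodes of height $h$ grows exponentially, and eventually at most $CM_L$ nodes have larger height. Deleting the latter changes the size and the counting function by at most $CM_L$, and leaves $M_L$ independent copies of $T_h$. By Chebyshev's inequality and the Borel–Cantelli lemma, the normalized counting function at $\lambda$ is eventually within $C/\bar N_h$ of $F_h(\lambda)/\bar N_h$. Now let $h\to\infty$.

## VI. Proof of Eq. (9)

Constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $\Delta$ and $m_0$.

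### A. Upper bound

By Eq. (13), the sequence $m^{-h}[d_h+1/(m-1)]$ is nonincreasing. Therefore $w\le m^{-h}(d_h+1)$ for every $h$.

We may assume $\epsilon<1$. Call a node of $T_h$ *clean* if its subtree contains no impurity. Clean nodes of equal height share one pole set, which has at most $h+1$ points. For any other node, Eq. (12) gives
$$|Z_v|\le h+1+\sum_{u\text{ unclean child}}|Z_u|.$$
Each impurity makes at most $h+1$ nodes unclean, and the mean number of impurities is $\epsilon\bar N_h$. Hence $d_h\le h+1+\epsilon(h+1)^2\bar N_h$, and
$$w\le(h+2)m^{-h}+C\epsilon(h+1)^2 .$$
Take $h=\lceil\log_m(1/\epsilon)\rceil$, or let $h\to\infty$ if $\epsilon=0$.

### B. Two elementary lemmas

For the lower bound, Eq. (13) shows that we must control the poles shared by sibling subtrees. The first tool says that convolution on $\mathbb R$ spreads out atoms. Qualitative statements of this kind are known [17]. We prove an explicit one by a standard sumset argument.

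**Lemma 1.** *Let $\nu\ge0$ be a function on $\mathbb R$ with $\sum_x\nu(x)\le1$, and let $Q=\|\nu\|_2^2$. For $k\ge2$,*
$$\|\nu^{*k}\|_\infty\le Q,\qquad \|\nu^{*k}\|_2^2\le Q\Big(1-\frac{1-Q}{48}\Big).$$
*The last expression is increasing in $Q\in[0,1]$.*

*Proof.* Convolving with $\nu$ increases neither norm, so we take $k=2$ and $Q>0$. The first bound is the Cauchy–Schwarz inequality.

Put $r(y)=\sum_x\nu(x)\nu(x+y)$. Then $0\le r\le r(0)=Q$, $\sum r\le1$ and $\|\nu*\nu\|_2^2=\sum r^2$. Also,
$$\|\nu(\cdot+y)-\nu\|_2^2=2(Q-r(y)).$$
The set $A=\{r\ge15Q/16\}$ is finite and contains $0$. The triangle inequality gives $r\ge3Q/4$ on $A+A$. Since $\mathbb R$ is ordered, $|A+A|\ge2|A|-1$. Thus $1\ge Q+\frac32Q(|A|-1)$, and
$$\sum_Ar\le Q|A|\le1-\frac{1-Q}{3}.$$
Finally, $\sum r^2\le\frac{15}{16}Q+\frac1{16}Q\sum_Ar$, which gives the claim. ∎

**Lemma 2.** (a) *Two different functions $X,X'$ generated by Eq. (4), with pole sets $Z,Z'$, take the same value in $\mathbb R\cup\{\infty\}$ at no more than $|Z|+|Z'|$ energies.*

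(b) *Let $v$ have positive height, and fix the functions $X_1,\dots,X_\Delta$ of its potential children. Then different labels $\omega_v$ give different functions $X_v$.*

*Proof.* (a) Write both functions in lowest terms and cross-multiply. Every such energy is a root of a nonzero polynomial of degree at most $|Z|+|Z'|$.

(b) At large $\lambda$,
$$\frac1{X_v}=t_v^{-2}\Big[\lambda-V_v-\lambda^{-1}\sum_{i\le K_v}t_i^2+O(\lambda^{-2})\Big].$$
This determines $t_v$, then $V_v$, and then $K_v$. ∎

### C. Recursive inequalities at fixed energy

Call a node *persistent* if it has infinitely many descendants in $\mathcal T$. Let $\sigma$ be the probability of persistence, and let $\tilde{\mathbb P}$ be the law conditioned on the centre being persistent.

We use the standard decomposition of a supercritical tree [16]. Given the label of a node and the set of its persistent children, the subtrees of its children are independent. The persistent ones have law $\tilde{\mathbb P}$. The others, called *bushes*, are subcritical Galton–Watson trees with mean branching $p=f'(1-\sigma)$, where $f(s)=\mathbb Es^K$. The number $\tilde K\ge1$ of persistent children of a persistent node has mean $m$, and equals $1$ with probability $p$.

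Put $c_0=(m_0-1)/\Delta^2$. From $m\le p+\Delta(1-p)$, from $(m-1)\sigma=\ell(\sigma)\le\Delta^2\sigma^2$, and from $m\le1+\Delta\,\mathbb P(K\ge2)$, we get
$$1-p\ge c_0,\qquad\sigma\ge c_0,\qquad\mathbb P(K\ge2)\ge c_0 .$$

Under $\tilde{\mathbb P}$, let $v_*$ be the first persistent node with $\tilde K\ge2$. It lies in shell $j$ with probability $(1-p)p^j$. Removing $v_*$ and its descendants leaves a finite tree $\Sigma$, made of $j$ nodes and at most $\Delta j$ bushes.

For a finite labelled tree $T$, let $Z(T)$ be the union of the pole sets at the centre over all truncations of $T$. Thus $|Z(T)|\le|T|^2$. Define
$$\beta(\lambda)=\mathbb P\big(\mathcal T\text{ is finite and }\lambda\in Z(\mathcal T)\big)+\tilde{\mathbb P}\big(\lambda\in Z(\Sigma)\big).$$
Since $p\le1-c_0$ and the branching is bounded, the sizes of a bush and of $\Sigma$ have second moments at most $C$. Hence
$$\sum_\lambda\beta(\lambda)\le C.\tag{15}$$

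At fixed $\lambda$, set
$$\tilde q_h=\tilde{\mathbb P}\big(X^{(h)}(\lambda)=\infty\big),\qquad I_h=\sum_{x\in\mathbb R\cup\{\infty\}}\tilde{\mathbb P}\big(X^{(h)}(\lambda)=x\big)^2 .$$
Thus $I_h$ is the probability that two independent copies take the same value at $\lambda$. Also define $Y_0=1$ and $Y_{h+1}=pY_h+(1-p)I_h$.

**Lemma 3.** *For every $\lambda$ and $h$,*
$$I_{h+1}\le\Big[1-\frac{c_0(1-I_h)}{48}\Big]I_h+\Delta^2\tilde q_h^2+C\beta,\tag{16}$$
$$\max(q_h,\tilde q_h)\le Y_h+\beta .\tag{17}$$

*Proof.* Condition on the label of the centre, on which of its children are persistent, and on its bushes. With probability at most $\Delta\beta/\sigma$, one of these bushes has a pole at $\lambda$. Otherwise, $X^{(h+1)}(\lambda)$ is the image, under a fixed Möbius bijection, of a sum of $\tilde K$ independent copies of $X^{(h)}(\lambda)$.

If $\tilde K=1$, the squared atoms of this sum add up to $I_h$. If $\tilde K\ge2$, its atom at infinity is at most $\Delta\tilde q_h$. Its finite atoms are given by $\nu^{*\tilde K}$, where $\nu$ lists the finite atoms of $X^{(h)}(\lambda)$, so Lemma 1 applies with $Q\le I_h$. The sum of squared atoms is a convex function of the law. Averaging over the conditioning therefore proves Eq. (16).

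For Eq. (17), note that $v_*$ lies in a shell $j\ge h$ with probability $p^h$. If $j<h$, condition on everything except the subtrees of the persistent children of $v_*$. As a function of $X_{v_*}(\lambda)$, the value $X_0(\lambda)$ is a composition of Möbius maps and constant maps, so it is constant or bijective. At $X_{v_*}=0$, it equals the value for the truncated tree $\Sigma$, taken to be $0$ if $\Sigma$ is empty.

Suppose $\lambda\notin Z(\Sigma)$. Then $X_0(\lambda)=\infty$ is either impossible or forces $X_{v_*}(\lambda)$ to take one prescribed nonzero value. In the latter case, the sum over the persistent children of $v_*$ must take one prescribed finite value. There are at least two such children, so Lemma 1 bounds the probability by $I_{h-j-1}$. Hence
$$\tilde q_h\le p^h+\sum_{j<h}(1-p)p^jI_{h-j-1}+\tilde{\mathbb P}(\lambda\in Z(\Sigma))=Y_h+\tilde{\mathbb P}(\lambda\in Z(\Sigma)).$$
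Finally, $q_h$ exceeds $\tilde q_h$ by at most the first term of $\beta$. ∎

### D. A criterion for a continuous part

**Lemma 4.** *For each $\theta\in(0,1/2]$ there is $M=M(\theta,\Delta,m_0)$ with the following property. Suppose that two independent copies of $X^{(h_1)}$ under $\tilde{\mathbb P}$ are different rational functions with probability at least $2\theta$. If $h_2\ge h_1+M$ and $d_{h_2}\ge Md_{h_1}$, then*
$$w\ge\frac{m-1}{2m}\,m^{-h_2}d_{h_2}.$$

*Proof.* In this proof, constants may also depend on $\theta$. Put
$$\gamma=\frac{c_0\theta}{48},\qquad a=\frac{c_0\gamma^2}{16\Delta^2},\qquad U_h=I_h+\frac\gamma2Y_h .$$
For constants $\beta_0$ and $J_0$ chosen below, call $\lambda$ *good* if
$$I_{h_1}\le1-\theta,\qquad\beta\le\beta_0,\qquad\tilde q_h\le\beta_0\quad\text{for }h_1\le h\le h_1+J_0 .$$

*Step 1: at good energies, poles become unlikely.* In the window $h_1\le h\le h_1+J_0$, Eq. (16) gives $I_{h+1}\le(1-\gamma)I_h+C\beta_0$ as long as $I_h\le1-\theta$. This last condition propagates if $C\beta_0\le\gamma/2$. For $0\le j\le J_0$ we obtain
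$$I_{h_1+j}\le(1-\gamma)^j+\frac{C\beta_0}\gamma,\qquad Y_{h_1+j}\le(j+1)(1-\gamma)^{j-1}+\frac{C\beta_0}\gamma .$$
Choose $J_0$ large and $\beta_0$ small, so that $U_{h_1+J_0}\le a$.

Whenever $U_h\le a$, we have $I_h\le1-\theta$ and $2\Delta^2Y_h^2\le c_0\gamma Y_h/4$. Also, $\tilde q_h^2\le2Y_h^2+2\beta^2$ by Eq. (17). Equation (16) then gives
$$U_{h+1}\le\Big(1-\frac\gamma2\Big)I_h+\frac\gamma2\Big(p+\frac{c_0}2\Big)Y_h+C\beta\le\kappa U_h+C\beta,\qquad\kappa=1-\frac\gamma2 .$$
After decreasing $\beta_0$ if necessary, the condition $U_h\le a$ also propagates. Using Eq. (17) once more, every good $\lambda$ satisfies
$$q_h(\lambda)\le C\big[\kappa^{h-h_1}+\beta(\lambda)\big]\qquad(h\ge h_1).\tag{18}$$

*Step 2: few energies are not good.* For two independent copies $X,X'$ of $X^{(h_1)}$,
$$I_{h_1}(\lambda)\le1-2\theta+\tilde{\mathbb P}\big(X\not\equiv X',\ X(\lambda)=X'(\lambda)\big).$$
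By Lemma 2(a), the last term sums over $\lambda$ to at most $2d_{h_1}/\sigma$. So at most $Cd_{h_1}$ energies violate the first condition.

By Eq. (15), at most $C$ energies violate the second. Within the window,
$$\sum_\lambda\tilde q_h\le d_h/\sigma\le(\Delta+1)^{J_0}d_{h_1}/\sigma,$$
so at most $Cd_{h_1}$ energies violate the third. Since $d_{h_1}\ge1$, at most $Cd_{h_1}$ energies fail to be good.

*Step 3: summing the losses.* Step 2 and Eqs. (15) and (18) imply
$$\sum_\lambda\ell(q_h)\le\Delta^2\sum_\lambda q_h^2\le C\big(d_{h_1}+\kappa^{h-h_1}d_h\big)\qquad(h\ge h_1).$$
Let $u_j=m^{-j}d_{h_2+j}$. By Eq. (13), $u_j\le d_{h_2}+1/(m-1)\le Cd_{h_2}$, and
$$u_{j+1}\ge u_j-Cd_{h_2}\big(m^{-j}/M+\kappa^{M+j}\big).$$
For large $M$, summing over $j$ gives $\lim_ju_j\ge d_{h_2}/2$. The claim follows from Eq. (8). ∎

### E. Lower bound for $\epsilon\ge\epsilon_0$

Fix any $\epsilon_0>0$ and take $h_1=2$. With probability at least $c_0^2$, the centre has at least two children and the first of them is persistent. On this event, condition on all labels except that of the second child.

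By Lemma 2(b) and Eq. (4), different values of this label give different functions $X^{(2)}$. So $X^{(2)}$ differs from any prescribed function with conditional probability at least $\epsilon$. Lemma 4 therefore applies with $2\theta=c_0^2\epsilon_0$.

We have $d_2\le(\Delta+1)^2$, while Eq. (12) gives $d_h\ge\sigma(h+1)$. Hence $h_2$ can be chosen in terms of $\epsilon_0$, $\Delta$ and $m_0$ alone, and
$$w\ge c(\epsilon_0,\Delta,m_0)>0 .$$
This already shows that every nonzero disorder creates a continuous part.

### F. Lower bound for small $\epsilon$

Let $b$ be the typical branching number. Since $|m-b|\le\Delta\epsilon$, we have $b\ge2$ for small $\epsilon$. After shifting and rescaling the energy, the typical label is $(b,0,1)$. Moreover, $1-\sigma=f(1-\sigma)\le\epsilon+(1-\sigma)^2$, so $1-\sigma\le\epsilon/c_0$.

Let $s_h=1+b+\dots+b^h$, and let $h_1$ be the largest $h$ with $\epsilon s_h\le1/4$. Then
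$$c\le\epsilon\, b^{h_1}\le\tfrac14,\qquad h_1\ge c\log(1/\epsilon),\qquad m^{h_1}\le b^{h_1}e^{\Delta\epsilon h_1}\le C/\epsilon .\tag{19}$$

*Step 1: one impurity produces quadratically many poles.* The tree $T_{h_1}$ is clean with probability at least $3/4$. Let $\mathcal A$ be the event that it contains exactly one impurity, located at height $1$. Then
$$\mathbb P(\mathcal A)\ge b^{h_1-1}\epsilon(1-\epsilon)^{s_{h_1}+\Delta}\ge c .$$

On $\mathcal A$, let $y_k$ be the function $X_v$ at height $k$ on the path from the impurity to the centre. Lemma 2(b) gives $y_1\not\equiv x_1$. Since
$$y_{k+1}=\frac1{\lambda-(b-1)x_k-y_k},$$
we have $y_{h_1}\not\equiv x_{h_1}$. Because $1-\sigma\le\epsilon/c_0$, both the clean event and $\mathcal A$ retain probability at least $c$ under $\tilde{\mathbb P}$. So the first hypothesis of Lemma 4 holds with $\theta=\theta(\Delta,m_0)$.

Now suppose $P_{k+1}(\lambda)=0$ with $1\le k<h_1$. Then $x_k(\lambda)=\infty$, so $y_{k+1}(\lambda)=0=x_{k+1}(\lambda)$. The two values then agree at all larger heights. Thus, for $h_1\ge3$, the different functions $y_{h_1}$ and $x_{h_1}$ agree at every energy of order at most $h_1+1$.

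The function $x_{h_1}$ has only $h_1+1$ poles. By Lemma 2(a) and Eq. (11), $y_{h_1}$ has at least $ch_1^2$ poles. Therefore
$$d_{h_1}\ge ch_1^2 .\tag{20}$$

*Step 2: few energies are nearly certain poles.* Let $M$ be given by Lemma 4, and put $\eta=1/(8\Delta)$. Fix an integer $J\ge M$ with $(1+\eta/4)^J\ge M$, and take $\epsilon\le\eta/J$. We claim that, for $h_1\le h\le h_1+J$,
$$\#\{\lambda:q_h(\lambda)>1-\eta\}\le h+1+J^2 .\tag{21}$$

Fix such a $\lambda$, and let $G(\xi)=1/(\lambda-b\xi)$, so that $G^n(0)=P_{n-1}(\lambda)/P_n(\lambda)$. Starting from $\xi_h=\infty$, we construct values $\xi_k$, for decreasing $k$, such that
$$\mathbb P\big(X^{(k)}(\lambda)=\xi_k\big)>1-\eta-(h-k)\epsilon\ge1-2\eta .$$

Suppose $k>h_1$ and $\xi_k\ne0$. If the centre is typical, the event above forces the sum over its children to take a prescribed finite value. The probability of this is at most the largest finite atom of $X^{(k-1)}(\lambda)$. That atom supplies $\xi_{k-1}$.

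With probability at least $(1-\epsilon)(1-2\eta)^b\ge9/16$, the centre is typical and all its children take the value $\xi_{k-1}$. Since $9/16>2\eta$, we must have $\xi_k=G(\xi_{k-1})$.

The construction ends in one of two ways.

- It reaches $\xi_k=0$ with $k>h_1$. Then $G^{h-k}(0)=\infty$, so $\lambda$ is a root of some $P_n$ with $n\le J$.
- It reaches height $h_1$. Since $T_{h_1}$ is clean with probability at least $3/4$, we have $\xi_{h_1}=x_{h_1}(\lambda)$. Then $x_h(\lambda)=\infty$, so $\lambda$ is a root of $P_{h+1}$.

This proves Eq. (21).

*Step 3: growth of the number of poles.* A typical centre has at least two children. Equations (12) and (21) give, in the same range of $h$,
$$d_{h+1}\ge(1-\epsilon)\Big(2d_h-\sum_\lambda q_h^2\Big)\ge(1-\epsilon)\big[(1+\eta)d_h-\eta(h+1+J^2)\big].$$
By Eq. (20), for sufficiently small $\epsilon$ we have $h_1+J+1+J^2\le d_{h_1}/2$. Induction then gives $d_{h+1}\ge(1+\eta/4)d_h$ throughout the range.

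Thus $h_2=h_1+J$ satisfies the remaining hypotheses of Lemma 4. Using Eqs. (19) and (20),
$$w\ge c\,m^{-h_1}h_1^2\ge c\,\epsilon\log^2(1/\epsilon).$$
All smallness conditions on $\epsilon$ depend only on $\Delta$ and $m_0$. They fix $\epsilon_0$, and Sec. VI E covers the remaining range. This proves Eq. (9). ∎

## VII. Continuously distributed impurities: proof of Eq. (10)

In the setting of part iii), the law of $X^{(h)}(\lambda)$ has no atom other than $x_h(\lambda)$. The mass $a_h$ of this atom obeys $a_0=1-\epsilon$ and
$$a_{h+1}=\begin{cases}(1-\epsilon)\,a_h^b,&x_h(\lambda)\ne\infty,\\[2pt] 1-(1-a_h)^b,&x_h(\lambda)=\infty.\end{cases}\tag{22}$$
This follows by induction on $h$. In the first case, an impurity or a child in the non-atomic part of its law makes the sum in Eq. (4) non-atomic. In the second case, one infinite child gives $X_v=0$, and otherwise all children lie in the non-atomic part.

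By Eq. (7), the atoms of $\rho$ lie only at the energies of the clean tree. Each energy of order $r$ has weight
$$\rho_r(\epsilon)=(b-1)\sum_{n\ge1}b^{-nr}\,\ell(a_{nr-2}),\qquad\rho_r(0)=\frac{(b-1)^2}{b^r-1}.\tag{23}$$
Since $w=0$ for $\epsilon=0$,
$$w=\sum_{r\ge2}\phi(r)\,[\rho_r(0)-\rho_r(\epsilon)].$$

Each bracket is nonnegative, because $\ell$ is increasing. It is also at most $\epsilon$, because the impurities form a perturbation of mean rank $\epsilon\bar N_L$.

For a lower bound when $r\le R$, keep only the term $n=1$. Put $y=\epsilon s_{r-2}\le\epsilon b^r\le1$ and $u=1-a_{r-2}=1-(1-\epsilon)^{s_{r-2}}$. Then $y-y^2/2\le u\le y$, and
$$\ell(1)-\ell(1-u)=bu-u^b\ge by(1-y).$$
It follows that
$$\epsilon\,(1-b^{1-r}-\epsilon b^r)\le\rho_r(0)-\rho_r(\epsilon)\le\epsilon .$$

The orders $r\le R$ therefore contribute $\epsilon\sum_{r\le R}\phi(r)+O(\epsilon R)$. The orders $r>R$ contribute at most $\sum_{r>R}r\rho_r(0)=O(\epsilon R)$. Equation (11) now gives Eq. (10). ∎

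## VIII. Comparison with the clean Cayley tree and the Bethe lattice

For the tree of Ref. [1], with $b=z-1$, Eq. (5) reduces to the known degeneracies [2,3]:
$$D(\lambda)=\mathbf 1[\lambda P_L=zP_{L-1}]+(z-1)\mathbf 1[P_L=0]+z(z-2)\sum_{k=1}^{L-1}(z-1)^{L-k-1}\mathbf 1[P_k=0].\tag{24}$$
By Eq. (11), this tree has about $3L^2/\pi^2$ distinct levels, so their number is polylogarithmic in the number of nodes. By Eqs. (8) and (9), any disorder makes their mean number proportional to the mean number of nodes, although the boundary still holds a finite fraction of those nodes.

The clean Cayley tree has $w=0$, and the Bethe lattice has $w=1$. A disordered Cayley tree whose site energy has an atom lies strictly between them. Indeed, $w>0$ by Eq. (9), while the term $h=0$ of Eq. (7) gives $w<1$.

## IX. Discussion and conclusions

Among the trees considered here, the purely atomic DOS found in Ref. [1] characterizes the clean Cayley tree. A large boundary does not by itself produce it.

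The law $\epsilon\log^2(1/\epsilon)$ has a simple interpretation. About $(3/\pi^2)\log_b^2(1/\epsilon)$ clean levels have weight above $\epsilon$, and the impurities remove a weight of order $\epsilon$ from each. With discrete disorder, the displaced states can form new degenerate levels. The lower bound in Eq. (9) shows that a fixed fraction of this weight nevertheless becomes continuous.

We have not determined the asymptotic prefactor for discrete impurities, nor whether $\rho_c$ is absolutely continuous. Our results concern the DOS and make no claim about the localization of eigenstates.

## Appendix: Illustrative examples with $z=3$

For the clean tree with $L=4$, Eq. (24) gives $D(0)=1+12+3=16$, $D(\pm\sqrt2)=6$ and $D(\pm2)=3$. These values agree with Table IV of Ref. [1].

For continuously distributed impurities, take $\lambda=0$, which has order $2$. Here $\ell(q)=q^2$, and Eq. (22) becomes
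$$a_{2n+2}=(1-\epsilon)\big[1-(1-a_{2n})^2\big]^2 .$$
Thus $a_{2n}=1-\epsilon+O(\epsilon^2)$ uniformly in $n$, and
$$\rho(\{0\})=\sum_{n\ge0}4^{-n-1}a_{2n}^2=\frac13-\frac23\epsilon+O(\epsilon^2).$$
The coefficient $2/3$ is the fraction of nodes at even height, which are the nodes that support the zero modes.

## References

[1] M. Ostilli, C. G. Bezerra and G. M. Viswanathan, *Spectrum of the tight-binding model on Cayley Trees and comparison with Bethe Lattices*, arXiv:2106.06879.

[2] L. He, X. Liu and G. Strang, *Trees with Cantor eigenvalue distribution*, Stud. Appl. Math. **110**, 123 (2003).

[3] O. Rojo and R. Soto, *The spectra of the adjacency matrix and Laplacian matrix for some balanced trees*, Linear Algebra Appl. **403**, 97 (2005).

[4] M. Aizenman and S. Warzel, *The canopy graph and level statistics for random operators on trees*, arXiv:math-ph/0607021.

[5] D. R. DeFord and D. N. Rockmore, *On the spectrum of finite, rooted homogeneous trees*, arXiv:1903.07134.

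[6] D. Aryal and S. Kettemann, *Complete solution of the tight binding model on a Cayley tree: strongly localised versus extended states*, arXiv:2001.11814.

[7] C. Bordenave, A. Sen and B. Virág, *Mean quantum percolation*, arXiv:1308.3755.

[8] J. Salez, *Spectral atoms of unimodular random trees*, arXiv:1609.09374.

[9] A. Arras and C. Bordenave, *Existence of absolutely continuous spectrum for Galton–Watson random trees*, arXiv:2105.10177.

[10] *Sharp threshold for the emergence of absolutely continuous spectrum in Galton–Watson trees*, arXiv:2612.26946.

[11] A. Knowles and S. Polzer, *Density of states of randomly sprinkled graphs*, arXiv:2609.17348.

[12] S. Bhamidi, S. N. Evans and A. Sen, *Spectra of large random trees*, arXiv:0903.3589.

[13] R. Abou-Chacra, P. W. Anderson and D. J. Thouless, *A selfconsistent theory of localization*, J. Phys. C **6**, 1734 (1973).

[14] D. P. Jacobs and V. Trevisan, *Locating the eigenvalues of trees*, Linear Algebra Appl. **434**, 81 (2011).

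[15] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers* (Oxford University Press), Theorem 330.

[16] K. B. Athreya and P. E. Ney, *Branching Processes* (Springer, 1972), Chap. I.

[17] M. Charalambides and M. Christ, *Near-extremizers of Young's inequality for discrete groups*, arXiv:1112.3716.
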